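\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathcal R}
\setlist{leftmargin=*,itemsep=2pt,topsep=4pt}

\title{A short proof of the characterization of extremal graphs\\
without cycles of length 0 modulo 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
Gy\H{o}ri, Li, Salia, Tompkins, Varga and Zhu showed that a graph of order $n$ with no cycle of length divisible by 4 has at most $19(n-1)/12$ edges, and Hu and Zhang recently described all extremal graphs. We give a short proof of both results. Using Tutte's decomposition, we show that, up to Whitney switches, a 2-connected graph without such cycles either has two adjacent vertices of degree 2 or is one of five graphs. The bound and the characterization then follow from a single induction. The same statement also yields the known bound and characterization for 2-connected graphs.
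\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite, simple and nonempty, and are considered up to isomorphism. We write $v(G)$ and $e(G)$ for the order and size of $G$. Let $\mathcal C_{0\bmod4}$ be the family of cycles of length divisible by 4. We call a graph \emph{free} if it contains no member of this family. A free graph of order $n$ is \emph{extremal} if it has the largest possible size, which is denoted by $\operatorname{ex}(n,\mathcal C_{0\bmod4})$.

Dean, Lesniak and Saito~\cite{DLS} proved that every free graph has a vertex of degree at most 2. The exact extremal number was found thirty years later.

\begin{theorem}[Gy\H{o}ri, Li, Salia, Tompkins, Varga and Zhu~\cite{GLSTVZ}]\label{thm:bound}
For every $n\ge1$, we have $\operatorname{ex}(n,\mathcal C_{0\bmod4})=\lfloor 19(n-1)/12\rfloor$.
\end{theorem}

For graphs without cut vertices, the coefficient drops to $3/2$.

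\begin{theorem}[Chu, Park and Ryu~\cite{CPR}]\label{thm:bound-b}
A 2-connected free graph of order $n$ has at most $\lfloor(3n-1)/2\rfloor$ edges.
\end{theorem}

Li, Pan and Shi~\cite{LPS} asked which graphs are extremal, and Hu and Zhang~\cite{HZ} gave the answer. It involves the following graphs.
\begin{itemize}
\item $T=T(x,y)$ is the hexagon $xabycdx$ with the chord $bc$. Its \emph{terminals} are $x$ and $y$, and the paths between them have lengths 3 and 4.
\item $S_7$ is $K_4$ with the three edges at one vertex, the \emph{centre}, subdivided once each.
\item $R_9$ is the wheel with hub $h$ and rim $abcda$, with $ha,hb,bc,da$ subdivided once each.
\item $L_8$ is $T(x,y)$ together with a triangle $xrsx$ and the edge $ry$, where $r,s$ are new vertices.
\item $L_{13}$ consists of copies $T(x,y_1)$ and $T(x,y_2)$ sharing only $x$, a new path $y_1pqy_2$, and the edges $xp,xq$. We also put $L_{13}^-=L_{13}-xq$.
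\end{itemize}
Their class $\mathcal G$ is generated from $K_1,K_2,K_3,S_7,L_8,R_9,L_{13}$ by the operations recalled in Definition~\ref{def:G}. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{theorem}[Hu and Zhang~\cite{HZ}]\label{thm:main}
The extremal free graphs are exactly the members of $\mathcal G$.
\end{theorem}

They also settled the equality case of Theorem~\ref{thm:bound-b}, in terms of a class $\mathcal B$ recalled in Definition~\ref{def:B}.

\begin{theorem}[Hu and Zhang~\cite{HZ}]\label{thm:b}
The 2-connected free graphs that attain the bound of Theorem~\ref{thm:bound-b} are exactly the members of $\mathcal B$.
\end{theorem}

The proof of Theorem~\ref{thm:main} in~\cite{HZ} takes Theorems~\ref{thm:bound} and~\ref{thm:bound-b} as input. It then needs a long analysis of the side of a maximal 2-cut, separate reductions for bipartite blocks and for copies of $S_7$, and a count of pentagonal faces. We use none of these. All four theorems are deduced here from the next one, which has no hypothesis on the number of edges.

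\begin{theorem}\label{thm:structure}
Every 2-connected free graph is switching-equivalent to one of $S_7$, $R_9$, $L_8$, $L_{13}$, $L_{13}^-$, or to a graph with two adjacent vertices of degree 2.
\end{theorem}

For extremal graphs this is \cite[Lemma~3.2]{HZ}. A statement of the same kind for cycles of length 0 modulo 3 is due to Gauthier; see \cite[Section~3]{CCKP}. To prove Theorem~\ref{thm:structure}, we split the graph into its Tutte parts. In a 3-connected part, an even face with edges of weight 1 or 2 is a quadrilateral adjacent to every odd face, and this leaves very few possibilities. The parts are then forced to lie along a short path.

Several ingredients come from earlier work. The parity obstructions in Section~\ref{sec:prelim}, the planarity of free graphs, the case of Lemma~\ref{lem:planar}(ii) for two odd cycles, and the role of $T$ as an end piece appear in~\cite{GLSTVZ}. The use of the weighted dual, the deficits and the final induction follow~\cite{HZ}, and Claim~1 in the proof of Lemma~\ref{lem:flexible} adapts the rerouting argument of \cite[Lemma~2.12]{HZ}. We prove all that we need of these, and quote only classical results on connectivity and planarity.

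Section~\ref{sec:prelim} treats weighted 3-connected graphs. Section~\ref{sec:general} proves Theorems~\ref{thm:structure}, \ref{thm:bound} and~\ref{thm:main}. Section~\ref{sec:two}, which is not needed for the main theorem, deduces Theorems~\ref{thm:bound-b} and~\ref{thm:b}.

\section{Preliminaries}\label{sec:prelim}

All congruences and residues are modulo 4. Let $\R(H;a,b)$ be the set of residues of the lengths of the $(a,b)$-paths in $H$. A set of residues is \emph{mixed} if it has an even and an odd member, that is, if it contains two consecutive residues. Thus a sum of two mixed sets contains at least three residues, and a sum of three mixed sets contains all four. An \emph{ear} of a subgraph $H$ is a nontrivial path that meets $H$ exactly in its ends and uses no edge of $H$.

Let $\{x,y\}$ be a vertex cut of a 2-connected graph $G$, and let $U$ be a component of $G-\{x,y\}$. A \emph{(Whitney) switch} exchanges $x$ and $y$ in all edges between $\{x,y\}$ and $U$. It preserves order, size, 2-connectivity and cycle lengths. Graphs related by a sequence of switches are \emph{switching-equivalent}. As in~\cite{HZ}, we use the \emph{deficits}
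\[
 D(G)=19(v(G)-1)-12e(G),\qquad d(G)=3v(G)-1-2e(G).
\]
The second is needed only in Section~\ref{sec:two}. Table~\ref{tab} gives their values for the special graphs and shows that these graphs are free.

\begin{table}[ht]
\centering
\caption{The special graphs.}\label{tab}
\smallskip
\begin{tabular}{@{}lrrrrl@{}}
\toprule
Graph&Order&Size&$D$&$d$&Cycle lengths\\
\midrule
$K_1$&1&0&0&2&none\\
$K_2$&2&1&7&3&none\\
$K_3$&3&3&2&2&3\\
$S_7$&7&9&6&2&3, 5, 6\\
$L_8$&8&11&1&1&3, 5, 6, 7\\
$R_9$&9&12&8&2&3, 5, 6, 7, 9\\
$L_{13}$&13&19&0&0&3, 5, 6, 7, 9, 10, 11\\
$L_{13}^-$&13&18&12&2&3, 5, 6, 7, 9, 10, 11\\
\bottomrule
\end{tabular}
\end{table}

In a \emph{weighted graph}, each edge $e$ has a positive integer weight $w(e)$ and \emph{represents} a path of that length. An ordinary graph has all weights 1. Edges of weight 1 are \emph{light}, and edges of weight 2 are \emph{heavy}. The words \emph{even}, \emph{odd} and \emph{free} now refer to total weights of paths and cycles.

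\begin{lemma}\label{lem:parity}
\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item A free weighted graph has no \emph{even theta}, that is, no three internally disjoint even paths with the same ends.
\item If three vertices of a cycle $C$ in a weighted graph $M$ have neighbors in one component of $M-V(C)$, then two of them are joined by an even ear of $C$.
\item If $H$ contains an odd cycle and $H+xy$ is 2-connected, then $\R(H;x,y)$ is mixed.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Two of the three paths would have congruent weights and form a cycle of weight $0\bmod4$.
(ii) Attach the three vertices as leaves to a spanning tree of the component. Two of them have weighted distances of the same parity from a fixed root.
(iii) Join $\{x,y\}$ to the odd cycle by two disjoint paths, and use either arc between their ends.
\end{proof}

\begin{lemma}\label{lem:planar}
Let $M$ be a free weighted graph.
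\begin{enumerate}[label=\rm(\roman*)]
\item $M$ is planar.
\item If $M$ is 3-connected and $C,C'$ are disjoint cycles of $M$, then $w(C)+w(C')\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a count familiar from coding theory: \emph{a binary cycle space of dimension 4 has a nonempty member of weight $0\bmod4$.} Indeed, its even members contain a subspace of dimension 3. Each edge lies in none or in four of the seven nonempty members of this subspace. Their weights therefore sum to $0\bmod4$, and cannot all be $2\bmod4$.

We apply this to subdivisions in $M$, regarding each subdivided edge as one weighted edge. The cycle spaces of $K_{3,3}$, the triangular prism and the wheel with four spokes all have dimension 4. In the prism, the only nonempty member that is not a cycle is the union of the two triangles. This proves (ii), since three disjoint paths join $C$ to $C'$. In $K_{3,3}$, every nonempty member is a cycle, so no weighted $K_{3,3}$ is free.

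By Kuratowski's theorem, it remains to exclude a free weighted $K_5$. Let $s_v$ be the total weight of the edges at a vertex $v$. Any two of the three perfect matchings of $K_5-v$ form the rim of a wheel with hub $v$. A nonempty member of its cycle space that is not a cycle consists of the four spokes and one of these two matchings. Hence at least two of the three matchings have weight congruent to $-s_v$. Their union is a cycle, so $s_v$ is odd. But the five numbers $s_v$ sum to twice the total weight, a contradiction.
\end{proof}

We recall some standard facts about a 3-connected plane graph $M$; see \cite[Chapter~4]{Diestel} and \cite[Chapter~2]{MT}. We identify faces with their boundary cycles, which are induced and nonseparating. Two faces that meet do so in a single vertex or in a single edge; in the latter case they are \emph{adjacent}. The dual $M^*$ is simple, planar and 3-connected, and the cycles of either graph correspond to the minimal edge cuts of the other. So if a set $A$ of faces and its complement both induce connected subgraphs of $M^*$, then the edges separating them form a cycle $\partial A$ of $M$. This applies in particular to any set of consecutive faces around a vertex. Writing $E_A$ for the set of edges shared by two faces of $A$, we have
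\begin{equation}\label{eq:boundary}
 w(\partial A)=\sum_{F\in A}w(F)-2w(E_A).
\end{equation}
The \emph{sign} of an odd face $F$ is the number $\pm1$ congruent to $w(F)$. If $M$ is free, then
\begin{equation}\label{eq:pair}
 w(\partial\{F,F'\})\equiv2\qquad\text{for adjacent faces $F,F'$ of the same parity.}
\end{equation}
With \eqref{eq:boundary}, this gives a rule that we use throughout: \emph{an edge between two even faces is odd, and an edge between two odd faces is odd exactly when their signs differ.}

\begin{lemma}\label{lem:even}
Let $M$ be a free weighted 3-connected plane graph.
\begin{enumerate}[label=\rm(\roman*)]
\item Let $X$ be an even face whose edges are light or heavy. Then $X$ has four edges, alternately heavy and light, and $X$ is adjacent to every odd face. The faces across its heavy edges are odd.
\item If every edge other than $e$ is light or heavy, then some odd face does not contain $e$.
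\end{enumerate}
\end{lemma}

\begin{proof}
(i) Split $V(X)$ into classes by the parity of the weighted distance along $X$. An even ear with both ends in one class would create an even theta. Every vertex of $X$ has a neighbor in the connected graph $M-V(X)$, so each class has at most two vertices by Lemma~\ref{lem:parity}(ii). Hence $X$ has at most four edges, $w(X)=6$, and no two heavy edges are consecutive. This gives the stated pattern, and the last assertion follows from the rule above.

An odd face $F$ meets $X$ by Lemma~\ref{lem:planar}(ii). Suppose that they share only a vertex $v$, and let $vv'$ be the heavy edge of $X$ at $v$. Take a shortest path from $v'$ through $M-V(X)$ to $F-v$. One of the two arcs of $F$ extends it to an even ear from $v'$ to $v$, a contradiction.

(ii) Let $x$ be an end of $e$, and let $X$ be a face at $x$ not containing $e$. If $X$ is even, then it has a heavy edge not incident with $x$. The face across this edge is odd and does not contain $x$.
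\end{proof}

\begin{lemma}\label{lem:rigid}
If every edge of a free weighted 3-connected graph $M$ is light or heavy, then $M$ represents $R_9$ or $S_7$.
\end{lemma}

\begin{proof}
Embed $M$ in the sphere. For faces $F_i,F_j$, let $w_{ij}$ be the weight of their common edge, or 0 if there is none.

\medskip\noindent
\emph{Case 1. There is an even face $X$.}
Let $F_1,\dots,F_4$ be its neighbors in cyclic order, with $F_1,F_3$ across the heavy edges. By Lemma~\ref{lem:even}(i), these two are odd and all odd faces are among the $F_i$. Suppose that no other face is odd. Then every even face shares a heavy edge with $F_1$. The odd face $F_1$ has a light edge, which must therefore lie on $F_3$, contrary to Lemma~\ref{lem:even}(ii). Since the number of odd faces is even, all four $F_i$ are odd. Each even face is adjacent to exactly these four, so there are at most two even faces, as $M^*$ contains no $K_{3,3}$.

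Suppose that there is a second even face $Y$. By planarity, the $F_i$ have the same cyclic order around $Y$, and $w_{13}=w_{24}=0$. As $M^*-\{X,Y\}$ is connected, two consecutive $F_i$ are adjacent, say $F_1$ and $F_2$, and $w_{23}+w_{41}>0$. The cycle $\partial\{F_1,F_2\}$ has weight $3+3+w_{23}+w_{41}$, so \eqref{eq:pair} gives $w_{23}=w_{41}=2$. The same argument for $F_2,F_3$ gives $w_{12}=w_{34}=2$. Thus all $F_i$ have the same sign. Now $\partial\{F_1,X,F_3\}$ is a cycle of weight $w(F_1)+w(F_3)+6-8\equiv0$, a contradiction.

Hence the 2-connected graph $M^*-X$ is the cycle $F_1F_2F_3F_4$ with at most one diagonal. Put $m=w_{13}+w_{24}$. Applying \eqref{eq:pair} to $\{F_1,F_2\}$ and $\{F_2,F_3\}$ gives
\[
 m+w_{23}+w_{41}=m+w_{12}+w_{34}=3.
\]
If $m>0$, then all five edges involved are light, and three faces have pairwise different signs. So $m=0$, and $M$ is a wheel with rim $X$. Since $F_1$ is odd, we may assume that $w_{12}=1$ and $w_{41}=2$. Then $w_{23}=1$ and $w_{34}=2$, and $M$ represents $R_9$.

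\medskip\noindent
\emph{Case 2. All faces are odd.}
The sign changes exactly across the light edges, so each vertex $v$ lies on an even number of them. Applying \eqref{eq:boundary} to the faces at $v$, we see that their signs do not sum to $0\bmod4$. If $\deg v\ge5$, then any four consecutive faces $F_1,\dots,F_4$ at $v$ satisfy
\[
 0\not\equiv w(\partial\{F_1,\dots,F_4\})
 =w(\partial\{F_1,F_2\})+w(\partial\{F_3,F_4\})-2w_{23}\equiv2w_{23}.
\]
All edges at $v$ are then light, so the signs alternate and sum to 0, which is impossible. Hence $v$ has degree 3, or has degree 4 with exactly three faces of one sign. In both cases, the faces of a given sign at $v$ are consecutive and number at most three.

Every face has a light edge, so both signs occur. Any two faces of the same sign meet, by Lemma~\ref{lem:planar}(ii). Hence each sign class is connected in $M^*$, and the light edges form a single cycle $L$, with one class on each side. Suppose that four faces have the same sign. Choose a light edge on each, and number the faces $F_1,\dots,F_4$ in the order of these edges on $L$. Join the midpoints of the first and third edges by a curve through the interior of $F_1$, a common vertex of $F_1$ and $F_3$, and the interior of $F_3$. Do the same for $F_2,F_4$. The two curves lie on the same side of $L$ and have alternating ends, so they meet. They can do so only at a vertex on all four faces, a contradiction.

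Thus each sign has at most three faces, and a face has at most three light and at most two heavy edges. A negative face with only one light edge would have two heavy edges and weight 5. So every negative face has three light edges. It follows that there are three positive faces, each adjacent to all negative faces. The number of faces is even and $M^*$ contains no $K_{3,3}$, so there is just one negative face. Hence $M=K_4$, its light edges form a triangle, and $M$ represents $S_7$.
\end{proof}

A \emph{flexible} edge comes with two possible weights, one even and one odd. A graph with flexible edges is called free if it is free for every choice of these weights.

\begin{lemma}\label{lem:flexible}
Let $M$ be a free 3-connected graph whose edges are light, heavy or flexible, and let $e=xy$ be flexible. Then no other edge is flexible, and $M-e$ represents a copy of $T$ with terminal set $\{x,y\}$.
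\end{lemma}

\begin{proof}
\textit{Claim 1. No other edge is flexible.}

Suppose that $e'$ is also flexible, and give all further flexible edges their even weights. Choose a cycle $C$ through $e,e'$ for which the two paths $P_1,P_2$ of $C-e-e'$ have the least total weight $t$. As $w(e)+w(e')$ takes three residues, the other edges of any cycle through $e,e'$ have total weight congruent to $t$.

Every ear $Q$ of $C$ is odd. Indeed, if $Q$ joins $P_1$ to $P_2$, then both arcs of $C$ between its ends can be made even, and Lemma~\ref{lem:parity}(i) applies. If its ends bound a subpath $Q'$ of some $P_i$, then rerouting $C$ along $Q$ shows that $w(Q)\equiv w(Q')$, so the cycle $Q\cup Q'$ has weight congruent to $2w(Q)$.

By Lemma~\ref{lem:parity}(ii) and 3-connectivity, $C$ is therefore Hamiltonian. Its chords are light, and they join $P_1$ to $P_2$ by the minimality of $t$. Since $M$ is not outerplanar, two chords cross. Their ends bound a subpath of each $P_i$, and replacing these subpaths by the chords gives another cycle through $e,e'$. By minimality, both subpaths have weight 1. They form a cycle of weight 4 with the chords, which proves the claim.

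\smallskip
Embed $M$ in the sphere, and let $N,S$ be the faces containing $e$. Each can be given either parity, so every cycle meets both of them by Lemma~\ref{lem:planar}(ii). Call the other faces at $x$ the \emph{$x$-faces}, and define \emph{$y$-faces} likewise. No face is of both kinds, since faces are induced.

All these faces are odd. For by Lemma~\ref{lem:even}(i), an even $x$-face would be adjacent to $N$ and $S$, necessarily along its two edges at $x$. One of these edges is heavy, yet the face across it can be made even.

\smallskip\noindent
\textit{Claim 2. Every $x$-face $F$ shares a light edge with every $y$-face $F'$.}

If they are not adjacent, join $F-x$ to $F'-y$ by a shortest, possibly trivial, path in $M-\{x,y\}$. This path closes to a cycle through $e$ along either arc of $F$ and either arc of $F'$. The three independent choices of parity produce all residues, a contradiction.

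So $F$ and $F'$ share an edge $uv$. Two $(x,y)$-paths of $M-e$ with the same parity have congruent weights, because $e$ can be given that parity. The even cycle $\partial\{F,F'\}$ thus consists of two $(x,y)$-paths with a common residue $r$. The two $(x,y)$-paths of $F\cup F'$ through $uv$ have the other parity, and so have a common residue $r\pm1$. Adding their weights gives $2r+2\equiv2r+2w(uv)$, so $uv$ is light.

\smallskip\noindent
\textit{Claim 3. Three pairwise adjacent faces, not including both $N$ and $S$, meet at a vertex of degree 3 other than $x,y$.}

Their three common edges form a minimal edge cut, and one of its sides contains $N$ or $S$. The other side has no cycle. It is a tree with only three outgoing edges, and hence a single vertex, as all degrees are at least 3.

\smallskip
Suppose that $\deg x\ge4$. Take consecutive $x$-faces $F_1,F_2$, with common edge $xu$, and a $y$-face $F'$. By Claim~2, $F_1$ and $F_2$ have the same sign, so $xu$ is heavy. By Claims~2 and~3, the other edges at $u$ are the light edges $up_i=F_i\cap F'$ for $i=1,2$. The $(x,p_i)$-path $F_i-u$ has even weight $w(F_i)-3$. We obtain three internally disjoint $(x,p_1)$-paths: the path $F_1-u$; the path $F_2-u$ followed by $p_2up_1$; and the edge $e$ followed by the $(y,p_1)$-path in $F'-u$. For a suitable weight of $e$ they form an even theta.

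Hence $\deg x=3$, and likewise $\deg y=3$. Let $F$ be the $x$-face and $F'$ the $y$-face. Claim~3, applied to $F,F',N$ and to $F,F',S$, shows that both ends of the light edge $uv=F\cap F'$ have degree 3 and are adjacent to $x$ and $y$. So $M=K_4$. As $F,F'$ are odd, $w(xu)=w(xv)$ and $w(yu)=w(yv)$. These two values differ, since otherwise $xuyvx$ has weight 4 or 8. Thus $M-e$ represents $T$.
\end{proof}

\section{The general case}\label{sec:general}

We use Tutte's decomposition of a 2-connected graph $G$~\cite{Tutte}; see also~\cite{CE}. It provides a tree whose nodes, the \emph{parts}, are multigraphs with the following properties.
\begin{itemize}
\item Each part is a \emph{polygon} (a cycle with at least three edges), a \emph{dipole} (two vertices joined by at least three edges), or a simple 3-connected graph. No two polygons and no two dipoles are adjacent in the tree.
\item Each edge of the tree pairs an edge of one of its end parts with an edge of the other. The pairs are disjoint, and their members are called \emph{virtual}. Identifying the two edges of each pair and then deleting them gives $G$.
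\item For a virtual edge $e=xy$ of a part, the parts beyond $e$ make up a subgraph $G_e$ that meets the rest of $G$ only in $x,y$, and $G_e+xy$ is 2-connected.
\end{itemize}
Reversing an identification is a sequence of switches. So is reversing a subpath of a polygon together with everything attached to it, and such reversals generate all orderings of the edges of the polygon. Hence neither these orderings nor the directions of the identifications affect the switching class of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $G$ be 2-connected and free, and suppose that no graph switching-equivalent to $G$ has adjacent vertices of degree 2. Regard the nonvirtual edges of the parts as light. A polygon has at most two light edges, since three could be made consecutive. So a polygon with fewer than two virtual edges is a triangle with exactly one. Remove all such triangles from the tree, and regard the edges paired with them as heavy and no longer virtual.

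Each remaining part is free whenever each of its virtual edges $e=xy$ is weighted by the length of an $(x,y)$-path in $G_e$. A dipole has at most one light and at most one heavy edge, as $G$ is simple and has no 4-cycle. So if only one part remains, it is 3-connected, and $G$ is $S_7$ or $R_9$ by Lemma~\ref{lem:rigid}.

Otherwise, each leaf of the tree is either 3-connected or a dipole with one light, one heavy and one virtual edge. In both cases it has an odd cycle avoiding its virtual edge, by Lemma~\ref{lem:even}(ii) in the first case. Thus every $G_e$ contains an odd cycle, and by Lemma~\ref{lem:parity}(iii) \emph{every virtual edge can be treated as flexible}. This has three consequences.
\begin{itemize}
\item A 3-connected part is a leaf and gives a copy of $T$, by Lemma~\ref{lem:flexible}.
\item A polygon has exactly two virtual edges, since three would produce all residues. It therefore has one or two light edges.
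\item A dipole has at most two edges that are not light, since there is no even theta. It therefore has exactly three edges, one of them light.
\end{itemize}
So the tree is a path whose inner nodes are alternately polygons and dipoles. No copy of $T$ is next to a dipole, since the light edge of the dipole would close a 4-cycle. Let $t$ be the total number of light edges in the polygons.

Suppose that some leaf is a dipole. The next part is a polygon. If another dipole followed, its light edge and those of the polygon would form a cycle of weight 4 with the light or the heavy edge of the leaf. So the third and last part gives $T$. The cycles through both leaves have lengths $t+\{1,2\}+\{3,4\}$, whence $t=1$. This is the decomposition of $L_8$.

Suppose now that both leaves give $T$. The cycles through both have lengths $t+\{6,7,8\}$, so $t\equiv3$. As there is no 4-cycle, the polygons between any two dipoles cannot have exactly two light edges in total. Hence each such polygon has one light edge, and there are at most two dipoles. It follows that $t\le5$, so $t=3$. Either there are three polygons with one light edge each, or there are two, with one and two light edges. These are the decompositions of $L_{13}$ and $L_{13}^-$.
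\end{proof}

\begin{definition}[Hu and Zhang~\cite{HZ}]\label{def:G}
Let $\mathcal G$ be the smallest class that contains $K_1,K_2,K_3,S_7,L_8,R_9,L_{13}$ and contains every graph $G$ with $D(G)\le11$ that arises in one of the following ways.
\begin{enumerate}[label=\textbf{G\arabic*.}]
\item Take disjoint copies of two members and identify a vertex of one with a vertex of the other.
\item Apply a switch within a 2-connected block of a member.
\item Add an ear of length 3 between distinct vertices $a,b$ of a member $H$ with $1\notin\R(H;a,b)$.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorems~\ref{thm:bound} and~\ref{thm:main}]
The three operations preserve freeness, so every member of $\mathcal G$ is free and has $D\le11$. The deficit $D$ is additive under G1, is unchanged by G2, and increases by 2 under G3. We prove by induction on the order that
\begin{equation}\label{eq:claim}
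 \text{every free graph $G$ has $D(G)\ge0$, and lies in $\mathcal G$ if $D(G)\le11$.}
\end{equation}
This holds for the graphs in Table~\ref{tab}. If $G$ is the disjoint union of $G_1$ and $G_2$, then $D(G)=D(G_1)+D(G_2)+19\ge19$. If $G$ is the union of two smaller graphs sharing one vertex, then $D(G)$ is the sum of their nonnegative deficits, and \eqref{eq:claim} follows by G1.

We may thus assume that $G$ is 2-connected and $v(G)\ge4$. By G2, switches do not affect \eqref{eq:claim}. So by Theorem~\ref{thm:structure} we may assume that $G$ has adjacent vertices $p,q$ of degree 2. Their other neighbors $a,b$ are distinct, as $G$ has no cut vertex. The graph $H=G-\{p,q\}$ satisfies $1\notin\R(H;a,b)$ because $G$ is free, and $D(G)=D(H)+2$. Induction and G3 complete the proof of \eqref{eq:claim}.

It remains to see that $\mathcal G$ has a member of every order $n$. For $n\le12$, use G1 to attach triangles to $K_1$ if $n$ is odd, to $K_2$ if $n\in\{2,4,6\}$, and to $L_8$ if $n\in\{8,10,12\}$. The deficits are at most 10, 11 and 5, respectively. Attaching a copy of $L_{13}$ adds 12 to the order and leaves $D$ unchanged. Finally, $0\le D(G)\le11$ means precisely that $e(G)=\lfloor19(v(G)-1)/12\rfloor$. Both theorems follow.
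\end{proof}

\section{The 2-connected case}\label{sec:two}

Theorem~\ref{thm:structure} also replaces the structural part of the proofs of Theorems~\ref{thm:bound-b} and~\ref{thm:b}. The rest of the argument is essentially that of \cite[Section~4]{HZ}, with gadgets from~\cite{CPR}, and we include it for completeness.

We note two bounds. A connected bipartite free graph of order at least 3 is planar and has no cycle shorter than 6, so it has $d\ge4$ by Euler's formula. Also, $v(G)-13+6d(G)=D(G)\ge0$, so a free graph with $d\le1$ has at least 7 vertices.

An edge $ab$ of a graph $B$ is \emph{special} if $\R(B;a,b)=\{1,2\}$. To \emph{cap} a pair $(a,b)$ of vertices, take a new copy of $S_7$, identify its centre with $b$ and a neighbor of its centre with $a$, and keep only one edge $ab$. The $(a,b)$-paths in this copy have lengths 1, 4 and 5. Let $B_1,B_2$ be disjoint 2-connected graphs with special edges $v_1x,v_2y$. Their \emph{join} is formed by identifying $v_1$ with $v_2$ and adding an ear of length 3 from $x$ to $y$.

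\begin{definition}[Hu and Zhang~\cite{HZ}]\label{def:B}
Let $\mathcal B$ be the smallest class that contains $L_8,L_{13}$ and is closed under the following operations.
\begin{enumerate}[label=\textbf{B\arabic*.}]
\item Apply a switch.
\item Add an ear of length 3 as in G3, with no restriction on $D$.
\item Join two members with $d=1$.
\item Join a member $B_1$ with $d(B_1)=1$ to a 2-connected graph $B_2$, provided that capping $(v_2,y)$ turns $B_2$ into a member with $d=1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:gadget}
Let $B$ be 2-connected and free, and let $L=\R(B;a,b)$ be a mixed set of size 2. Then $B$ extends, by at most six vertices, to a 2-connected free graph $B'$ with $d(B')=d(B)-k$. Here $k=1$ if $ab$ is a special edge, $k=3$ if $L=\{1,2\}$ and $ab\notin E(B)$, and $k=2$ otherwise.
\end{lemma}

\begin{proof}
If $L=\{1,2\}$, cap $(a,b)$. If $L=\{0,1\}$, add an ear $azb$ and cap the special edge $az$. If $L=\{2,3\}$, attach $T(a,b)$. If $L=\{0,3\}$, add a triangle $arsa$ and the edge $rb$. No new cycle has length $0\bmod4$, and counting the new vertices and edges gives $k$.
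\end{proof}

Let $G\ne K_3$ be 2-connected and free, with adjacent vertices $p,q$ of degree 2. The blocks $B_1,\dots,B_m$ of $G-\{p,q\}$ form, in some order, a chain between the other neighbors of $p$ and $q$. Let $L_i$ be the set of residues of the paths in $B_i$ between its two \emph{roots}, the vertices where the chain enters and leaves it. Then
\begin{equation}\label{eq:chain}
 d(G)=2+\sum_{i=1}^m\bigl(d(B_i)-2\bigr),\qquad 1\notin L_1+\dots+L_m.
\end{equation}
A bridge contributes 1 to the first sum, and any other bipartite block at least 2. A nonbipartite block has a mixed set $L_i$. Hence there are at most two nonbipartite blocks, and if there are two, then both of their sets have size 2.

\begin{proof}[Proof of Theorem~\ref{thm:bound-b}]
Let $G$ be a 2-connected free graph of least order with $d(G)<0$. By Theorem~\ref{thm:structure} and Table~\ref{tab}, we may assume that \eqref{eq:chain} applies. Every block has $d\ge0$, so there must be two nonbipartite blocks, say with $d(B_1)=0$ and $d(B_2)\le1$. Then $v(B_2)\ge7$, and Lemma~\ref{lem:gadget} extends $B_1$ to a smaller counterexample.
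\end{proof}

In particular, $d(B)\ge k$ in Lemma~\ref{lem:gadget}.

\begin{lemma}\label{lem:zero}
If $B$ is 2-connected and free with $d(B)=0$, then $0\in\R(B;a,b)$ for all distinct vertices $a,b$.
\end{lemma}

\begin{proof}
The set $\R(B;a,b)$ is mixed, since $B$ is not bipartite, and it does not have size 2, by Lemma~\ref{lem:gadget}. Suppose that it is $\{1,2,3\}$. Then $ab\notin E(B)$. If $B-\{a,b\}$ is connected, identify $a$ with $b$ and merge parallel edges. This loses one vertex and, as $B$ has no 4-cycle, at most one edge. The result is 2-connected and free with $d<0$, a contradiction.

Otherwise, divide the components of $B-\{a,b\}$ into two nonempty groups. Together with their edges to $a,b$, they form subgraphs $A,A'$, say with $1\in\R(A;a,b)$. As $B$ is free, the residue 3 occurs only in $A$. Hence $\R(A';a,b)=\{2\}$ and $\R(A;a,b)=\{1,3\}$. Both subgraphs are bipartite by Lemma~\ref{lem:parity}(iii), so $d(B)=d(A)+d(A')-5\ge3$, again a contradiction.
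\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
The bound is attained exactly when $d\le1$. Operations B1 and B2 preserve $d$, freeness and 2-connectivity. A join of free graphs is 2-connected, is free because $0\notin3+\{1,2\}+\{1,2\}$, and has $d=d(B_1)+d(B_2)-2$. This equals 0 in B3, and equals 1 in B4, where $d(B_2)=2$. So every member of $\mathcal B$ attains the bound.

Conversely, let $G$ be 2-connected and free with $d(G)\le1$, and use induction on $v(G)$. By Theorem~\ref{thm:structure}, Table~\ref{tab} and B1, we may assume that \eqref{eq:chain} applies. Some block is nonbipartite, since otherwise $d(G)\ge3$. Suppose that $B_1$ is the only one. If $m=1$, then B2 gives $G$. If $m>1$, then $d(B_1)=0$ and the only other block is a bridge, so Lemma~\ref{lem:zero} contradicts \eqref{eq:chain}.

Now let $B_1,B_2$ be nonbipartite. Both have $d\ge1$ by Lemma~\ref{lem:gadget}, and $d(B_1)+d(B_2)\le3$. So we may assume that $d(B_1)=1$, and then the roots of $B_1$ form a special edge. If $m>2$, then $d(B_2)=1$ and the only other block is a bridge, whereas $1\in\{1,2\}+\{1,2\}+1$. So $m=2$, and \eqref{eq:chain} forces $L_2=\{1,2\}$. As $d(B_2)\le2$, the roots of $B_2$ also form a special edge, and $G$ is a join of $B_1$ and $B_2$. If $d(B_2)=1$, then B3 applies. If $d(B_2)=2$, then capping its special edge gives a 2-connected free graph with $d=1$ and order $v(B_2)+5<v(G)$. This graph lies in $\mathcal B$ by induction, and B4 applies.
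\end{proof}

\begin{thebibliography}{10}

\bibitem{CCKP}
I.~Choi, H.~Chu, R.~Kim and B.~Park, Existence of cycles of length divisible by 3 or 4, arXiv:2605.02731 (2026).

\bibitem{CPR}
H.~Chu, B.~Park and H.~Ryu, On 2-connected graphs avoiding cycles of length 0 modulo 4, arXiv:2507.12798 (2025).

\bibitem{CE}
W.~H.~Cunningham and J.~Edmonds, A combinatorial decomposition theory, \emph{Canad. J. Math.} 32 (1980), 734--765.

\bibitem{DLS}
N.~Dean, L.~Lesniak and A.~Saito, Cycles of length 0 modulo 4 in graphs, \emph{Discrete Math.} 121 (1993), 37--49.

\bibitem{Diestel}
R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{GLSTVZ}
E.~Gy\H{o}ri, B.~Li, N.~Salia, C.~Tompkins, K.~Varga and M.~Zhu, On graphs without cycles of length 0 modulo 4, \emph{J. Combin. Theory Ser. B} 176 (2026), 7--29.

\bibitem{HZ}
Y.~Hu and L.~Zhang, Extremal graphs without cycles of length 0 modulo 4, arXiv:2610.28225 (2026).

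\bibitem{LPS}
B.~Li, Y.~Pan and L.~Shi, A note on two cycles of consecutive even lengths in graphs, arXiv:2506.08692 (2025).

\bibitem{MT}
B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, 2001.

\bibitem{Tutte}
W.~T.~Tutte, \emph{Connectivity in Graphs}, University of Toronto Press, 1966.

\end{thebibliography}
\end{document}
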